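\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\p}{\partial}
\newcommand{\va}{{\bf a}}
\newcommand{\vb}{{\bf b}}
\newcommand{\vt}{{\bf t}}

\begin{document}

\title{The discrete time spin Calogero-Moser model\\
from two quadratic identities of the matrix KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zabrodin's result that the poles and residues of
rational solutions to the semi-discrete matrix KP hierarchy obey the discrete
time spin Calogero-Moser equations. The equations are obtained by taking
residues in two quadratic corollaries of the bilinear identity. No auxiliary
linear problem is used, and the rank $1$ property of the residues is proved
along the way.
\end{abstract}

\section{Introduction}

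The link between poles of solutions to soliton equations and integrable
many-body systems goes back to Airault, McKean and Moser \cite{AMM77}.
For the Kadomtsev-Petviashvili (KP) equation it was established in
\cite{Krichever78,CC77}, and for the whole KP hierarchy in \cite{Shiota94}.
In the matrix case each pole carries a residue of rank $1$, and the resulting
dynamics \cite{KBBT95,PZ18} is the spin Calogero-Moser system of Gibbons and
Hermsen \cite{GH84}.

Nijhoff and Pang \cite{NP94} obtained a Calogero-Moser system in discrete time
from poles of the semi-discrete KP equation. Its spin version is due to
Zabrodin \cite{Z19}. He showed that for rational solutions to the
semi-discrete matrix KP hierarchy the poles $x_i(p)$ and the residues
$-R_i(p)=-\va_i(p)\vb_i^T(p)$ satisfy
\begin{equation}\label{main}
\sum_j\frac{\tr R_i(p)R_j(p+1)}{x_i(p)-x_j(p+1)}
+\sum_j\frac{\tr R_i(p)R_j(p-1)}{x_i(p)-x_j(p-1)}
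=2\sum_{j\ne i}\frac{\tr R_i(p)R_j(p)}{x_i(p)-x_j(p)},
\end{equation}
where $p$ is the discrete time. He also found equations for the vectors
$\va_i$, $\vb_i$ and a Lax representation. As pointed out in \cite{B22}, the
vector equations are the B\"acklund transformation of \cite{GHW83}.

The proof in \cite{Z19} has several stages. Linear problems for the discrete
flow are deduced from six bilinear relations for tau-functions. The rank $1$
form of the residues of the Baker-Akhiezer functions is taken from
\cite{PZ18}. This form is then substituted into four linear problems, two for
the time $t_2$ and two for $p$, and the auxiliary vectors depending on the
spectral parameter are eliminated. The trigonometric case is treated in
\cite{PZ20} by the same method. We know of no other derivation from the
hierarchy.

Here we show that these stages can be omitted. Let $w$ be the first
coefficient of the Baker-Akhiezer function, and let $u$, $v$ be the second
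coefficients of this function and its adjoint. The bilinear identity expresses
both $u(p)+v(p)$ and $u(p+1)+v(p)$ quadratically through $w$. The second
expression gives the residues of $u$ and $v$ separately, and the first gives
their sum. Comparing them, we get the matrix equation
\begin{equation}\label{matrix}
\sum_j\frac{R_j(p+1)R_i(p)}{x_i(p)-x_j(p+1)}
+\sum_j\frac{R_i(p)R_j(p-1)}{x_i(p)-x_j(p-1)}
=\sum_{j\ne i}\frac{R_j(p)R_i(p)+R_i(p)R_j(p)}{x_i(p)-x_j(p)}.
\end{equation}
Its trace is (\ref{main}), and the other equations of \cite{Z19} follow in a
few lines each.

The ingredients have a history. Identities of the kind we use are standard
for the matrix KP hierarchy (see, e.g., \cite{DMH06}). In the scalar case,
equations of motion were obtained by evaluating bilinear equations at zeros of
the tau-function in \cite{KWZ98,Z19a}. Our argument is a matrix counterpart of
this idea, with $u$ and $v$ in the role of the terms that drop out. The
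commutator technique for the Lax matrix is of the type used in
\cite{NP94,W98}.

In section 2 we recall the definition of the hierarchy and derive the two
quadratic identities. In section 3 we state and prove the result, and then
recover the closed spin equations and the continuum limit of \cite{Z19}.
Equation numbers quoted from \cite{Z19} refer to its arXiv text.

\section{The matrix KP hierarchy and two quadratic identities}

The $N$-component KP hierarchy \cite{DJKM81,Teo11} has times $t_{\alpha,k}$,
where $1\le\alpha\le N$ and $k\ge1$. We need its tau-function $\tau$ at zero
charge and the tau-functions $\tau_{\alpha\beta}$ at the charges
${\bf e}_\alpha-{\bf e}_\beta$, so that $\tau_{\alpha\alpha}=\tau$.
With their exponential factors removed, the Baker-Akhiezer function and its
adjoint are the $N\times N$ matrices
\begin{equation}\label{psi}
\psi_{\alpha\beta}=\epsilon_{\alpha\beta}\,z^{\delta_{\alpha\beta}-1}\,
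\frac{\tau_{\alpha\beta}(\vt-[z^{-1}]_\beta)}{\tau(\vt)},\qquad
\psi^\dag_{\alpha\beta}=\epsilon_{\beta\alpha}\,z^{\delta_{\alpha\beta}-1}\,
\frac{\tau_{\alpha\beta}(\vt+[z^{-1}]_\alpha)}{\tau(\vt)},
\end{equation}
regarded as series in $z^{-1}$. The shift by $[z^{-1}]_\alpha$ adds $z^{-k}/k$
to each $t_{\alpha,k}$. The sign $\epsilon_{\alpha\beta}$ is $1$ for
$\alpha\le\beta$ and $-1$ otherwise.

For the matrix KP hierarchy one puts $t_{\alpha,k}=t_k$ for all $\alpha$, so
that $\p_{t_k}=\sum_\alpha\p_{t_{\alpha,k}}$. The space variable enters
through $x+t_1$, hence $\p_x=\p_{t_1}$. The hierarchy is defined by the
bilinear identity
\begin{equation}\label{bil}
\res_z\ \exp\Bigl(\sum_{k\ge1}(t_k-t_k')z^k\Bigr)\,
\psi(\vt;z)\,\psi^\dag(\vt';z)=0,
\end{equation}
which holds to all orders in $\vt-\vt'$. Here $\res_z$ is the coefficient of
$z^{-1}$. Formulas (\ref{psi}) and (\ref{bil}) are all that we take from the
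general theory.

By (\ref{psi}), the expansions begin with
$$
\psi=I+\frac wz+\frac u{z^2}+\ldots,\qquad
\psi^\dag=I-\frac wz+\frac v{z^2}+\ldots
$$
Their diagonal entries are read off from
$$
\tau(\vt\mp[z^{-1}]_\alpha)=\tau\mp z^{-1}\p_{t_{\alpha,1}}\tau
+\tfrac12z^{-2}\bigl(\p_{t_{\alpha,1}}^2\mp\p_{t_{\alpha,2}}\bigr)\tau+\ldots
$$
Summing over $\alpha$, we get
\begin{equation}\label{traces}
\tr w=-\p_x\log\tau,\qquad \tr(v-u)=\p_{t_2}\log\tau .
\end{equation}

Apply $\p_{t_m}$ or $\p_{t_1}^m$ to (\ref{bil}) and put $\vt'=\vt$. This gives,
respectively,
\begin{equation}\label{der}
\p_{t_m}w+\res_z\,z^m\psi\psi^\dag=0,\qquad
\res_z\,\bigl((\p_x+z)^m\psi\bigr)\psi^\dag=0 .
\end{equation}
At $m=1$ either of them is the first quadratic identity:
\begin{equation}\label{Q1}
u+v=w^2-\p_xw .
\end{equation}

The discrete flow with parameter $\mu$ is the shift
$t_k\to t_k-p\mu^{-k}/k$ of all the times \cite{DJM82}. We write $f(p)$ for
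the shifted function $f$. As usual, it is the sum of its Taylor series in
$\mu^{-1}$, continued analytically in $\mu$ if necessary. In (\ref{bil}), take
the first factor at step $p+1$ and the second at step $p$. The exponential
becomes $1-z/\mu$, and
$$
\psi(p+1)\psi^\dag(p)=I+\frac{w(p+1)-w(p)}{z}
+\frac{u(p+1)+v(p)-w(p+1)w(p)}{z^2}+\ldots
$$
So we obtain the second quadratic identity:
\begin{equation}\label{Q2}
u(p+1)+v(p)=w(p+1)w(p)+\mu\bigl(w(p+1)-w(p)\bigr).
\end{equation}

\section{Rational solutions and the equations of motion in discrete time}

We consider the class of solutions studied in \cite{Z19} (see equations (26),
(29), (30) there), but assume nothing about the rank of the residues. Namely,
$$
\tau=C\prod_{i=1}^{\cal N}(x-x_i)
$$
has distinct roots, and the coefficients of $\psi$, $\psi^\dag$ are rational
functions of $x$, bounded at infinity. In accordance with (\ref{psi}), their
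only poles are at most simple poles at the $x_i$. We also require
$x_i(p)\ne x_j(p+1)$ for all $i,j$, since otherwise (\ref{main}) makes no
sense. Thus
\begin{equation}\label{w}
w=S-\sum_j\frac{R_j}{x-x_j}
\end{equation}
with matrices $S$, $R_j$ independent of $x$. Quantities written without an
argument are taken at step $p$, and $\dot x_i=\p_{t_2}x_i$. Put
$$
G_i=\sum_{j\ne i}\frac{R_j(p)}{x_i(p)-x_j(p)},\qquad
G_i^\pm=\sum_j\frac{R_j(p\pm1)}{x_i(p)-x_j(p\pm1)} .
$$

The statement to be proved is the following (equations (47)--(51) of
\cite{Z19}).

{\it For every such solution, $R_i=\va_i\vb_i^T$ with column vectors
satisfying $\vb_i^T\va_i=1$. The equations of motion {\rm(\ref{main})} hold,
together with
\begin{equation}\label{spin}
(G_i-G_i^+)\,\va_i=\Bigl(\mu+\frac{\dot x_i}2\Bigr)\va_i,\qquad
\vb_i^T(G_i^--G_i)=\Bigl(\mu+\frac{\dot x_i}2\Bigr)\vb_i^T,
\end{equation}
\begin{equation}\label{vel}
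\dot x_i=\tr R_i(G_i^--G_i^+)-2\mu .
\end{equation}
The ${\cal N}\times{\cal N}$ matrices
$$
L_{ij}(p)=-\delta_{ij}\frac{\dot x_i}2
-(1-\delta_{ij})\frac{\vb_i^T\va_j}{x_i-x_j},\qquad
M_{ij}(p)=\frac{\vb_i^T(p+1)\,\va_j(p)}{x_i(p+1)-x_j(p)}
$$
satisfy the discrete Lax equation}
\begin{equation}\label{lax}
L(p+1)M(p)=M(p)L(p).
\end{equation}

As in \cite{Z19}, we first let $x\to\infty$ to see that $S$ is constant. The
difference of the two identities (\ref{der}) is
$$
\p_{t_m}w=\res_z\,\bigl((\p_x+z)^m\psi-z^m\psi\bigr)\psi^\dag .
$$
The right hand side is a finite sum of products of bounded rational functions,
and in each product one factor is differentiated in $x$. It therefore vanishes
at $x=\infty$. Hence $\p_{t_m}S=0$ for all $m$, and $S$ does not depend on $p$.

Now we come to the main step. Near $x=x_i(p)$ we have
$$
w(p)=-\frac{R_i}{x-x_i}+S-G_i+O(x-x_i),\qquad
w(p\pm1)=S-G_i^\pm+O(x-x_i).
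$$
The left hand side of (\ref{Q1}) has no double pole, so $R_i^2=R_i$. The first
formula in (\ref{traces}) gives $\tr R_i=1$. Thus $R_i$ is a projector of
rank $1$, that is, $R_i=\va_i\vb_i^T$ with $\vb_i^T\va_i=1$.

Take the residues at $x=x_i(p)$ in (\ref{Q2}), in (\ref{Q2}) with $p$ replaced
by $p-1$, and in (\ref{Q1}). Since $u(p+1)$ and $v(p-1)$ are regular at this
point, we get
\begin{equation}\label{three}
\begin{aligned}
\res_{x=x_i}v&=(G_i^+-S+\mu I)R_i,\\
\res_{x=x_i}u&=R_i(G_i^--S-\mu I),\\
\res_{x=x_i}(u+v)&=(G_i-S)R_i+R_i(G_i-S).
\end{aligned}
\end{equation}
The first two lines must add up to the third. This means that
\begin{equation}\label{short}
(G_i-G_i^+)R_i=R_i(G_i^--G_i),
\end{equation}
which is (\ref{matrix}). Its trace is (\ref{main}). By (\ref{traces}), the
residue of $\tr(u-v)$ is $\dot x_i$, so the trace of the second line minus the
first is (\ref{vel}).

Multiplying (\ref{short}) by $\va_i$ from the right, we find
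$(G_i-G_i^+)\va_i=\kappa_i\va_i$ for some scalar $\kappa_i$. Then
(\ref{short}) gives $\vb_i^T(G_i^--G_i)=\kappa_i\vb_i^T$. Hence
$2\kappa_i=\vb_i^T(G_i^--G_i^+)\va_i=\dot x_i+2\mu$ by (\ref{vel}), and
(\ref{spin}) is proved.

It remains to derive the Lax equation. Let $X=\mathrm{diag}(x_i)$, let $A$ be
the matrix with columns $\va_i$, and let $B$ be the matrix with rows
$\vb_i^T$. A tilde will denote step $p+1$. The definitions of $L$, $M$ and the
relation $\vb_i^T\va_i=1$ give
\begin{equation}\label{comm}
[X,L]=I-BA,\qquad \tilde XM-MX=\tilde BA .
\end{equation}
The first equation in (\ref{spin}) at step $p$ and the second at step $p+1$
read
\begin{equation}\label{AB}
\tilde AM+AL=\mu A,\qquad MB+\tilde L\tilde B=\mu\tilde B .
\end{equation}
For $D=\tilde LM-ML$ we therefore have
$$
\begin{aligned}
\tilde XD-DX&=[\tilde X,\tilde L]M+\tilde L\tilde BA-\tilde BAL-M[X,L]\\
&=(MB+\tilde L\tilde B)A-\tilde B(\tilde AM+AL)=0 .
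\end{aligned}
$$
In components this is $(x_i(p+1)-x_j(p))D_{ij}=0$, so $D=0$. The proof is
complete.

We add three complements, which cover the remaining assertions of \cite{Z19}
about the pole dynamics.

First, (\ref{lax}) is also written there as $\tilde L=MLM^{-1}$. The matrix
$M$ is indeed invertible whenever $\mu$ is not an eigenvalue of $L$, in
particular for large $|\mu|$. To see this, put $K=\ker M$. By (\ref{lax}),
$LK\subset K$, so $(\mu I-L)K=K$. Then (\ref{AB}) gives $AK=0$, and
(\ref{comm}) gives $XK\subset K$ and $[X,L]=I$ on $K$. Taking the trace over
$K$, we get $\dim K=0$.

Second, closed equations for the spins, free of $\dot x_i$, are obtained in
\cite{Z19} by differentiating (\ref{spin}) in $t_2$ and using the continuous
time equations of motion. Equation (\ref{matrix}) is already closed, and it
implies them directly. With $\{R_j,R_k\}=R_jR_k+R_kR_j$, put
$$
\begin{aligned}
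F_p(x)={}&\sum_{j,k}\frac1{(x-x_j)^2}
\left(\frac{R_k(p+1)R_j}{x_k(p+1)-x_j}+\frac{R_jR_k(p-1)}{x_k(p-1)-x_j}\right)\\
&+\sum_{j\ne k}\frac{\{R_j,R_k\}}{(x-x_j)^2(x-x_k)} .
\end{aligned}
$$
Equations (52) and (53) of \cite{Z19} are precisely
$$
\vb_i^T(p)\,F_{p-1}(x_i(p))=0,\qquad F_{p+1}(x_i(p))\,\va_i(p)=0 .
$$
In fact $F_p$ vanishes identically. Applying (\ref{matrix}) to the first sum,
we get
$$
F_p(x)=\sum_{j\ne k}\frac{\{R_j,R_k\}}{(x-x_j)^2}
\left(\frac1{x_k-x_j}+\frac1{x-x_k}\right)
=\sum_{j\ne k}\frac{\{R_j,R_k\}}{(x-x_j)(x-x_k)(x_k-x_j)}=0,
$$
because the last summand is antisymmetric in $j,k$.

Third, we take the continuum limit with the scaling of \cite{Z19}:
$$
x_i(p)=\lambda p+y_i(\varepsilon p),\qquad R_i(p)=P_i(\varepsilon p),\qquad
\lambda\to0,\qquad c=-\lambda^2/\varepsilon\ \ \mbox{fixed}.
$$
Here the positions $y_i(t)$ and the rank $1$ projectors $P_i(t)$ are assumed to
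converge together with three derivatives, and the limiting $y_i$ are distinct.
For $d_\pm=x_i(p)-x_i(p\pm1)$ we have
$$
d_\pm^{-1}=\mp\lambda^{-1}+O(1),\qquad
d_+^{-1}+d_-^{-1}=\varepsilon^2\lambda^{-2}y_i''+O(\lambda^3).
$$
Since the $P_i$ are projectors of trace $1$,
$$
P_i'P_i+P_iP_i'=P_i',\qquad
\tr P_i(t\pm\varepsilon)P_i(t)=1-\tfrac12\varepsilon^2\tr(P_i')^2
+O(\varepsilon^3).
$$
So the terms with $j=i$ contribute $-\varepsilon\lambda^{-1}P_i'+O(\lambda^2)$
to (\ref{matrix}) and $\varepsilon^2\lambda^{-2}y_i''+O(\lambda^3)$ to
(\ref{main}). The terms with a given $j\ne i$, collected on the left,
contribute
$$
-\lambda\,\frac{[P_i,P_j]}{(y_i-y_j)^2}+O(\lambda^2)
\qquad\mbox{and}\qquad
2\lambda^2\,\frac{\tr P_iP_j}{(y_i-y_j)^3}+O(\lambda^3),
$$
respectively. In the limit we obtain
$$
P_i'=c\sum_{j\ne i}\frac{[P_i,P_j]}{(y_i-y_j)^2},\qquad
y_i''=-2c^2\sum_{j\ne i}\frac{\tr P_iP_j}{(y_i-y_j)^3}.
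$$
These are the Gibbons-Hermsen equations, written in a form that does not
depend on the rescaling $\va_i\to q_i\va_i$, $\vb_i\to q_i^{-1}\vb_i$.
The shifts of $t_1$ and $t_2$ in one discrete step correspond to
$\lambda=\mu^{-1}$ and $\varepsilon=-\frac12\mu^{-2}$. Then $c=2$, which gives
the $t_2$-flow in the normalization of \cite{Z19}.

\section{Conclusion}

We have seen that the discrete time spin Calogero-Moser equations are contained
in the polar parts of the identities (\ref{Q1}) and (\ref{Q2}). The double pole
makes each residue a projector, and the three simple residues (\ref{three})
give the matrix equation (\ref{matrix}) and the velocities. The spin equations
and the Lax representation then follow by linear algebra.

The computation (\ref{three}) is local in $x$. Rationality was needed only to
express the regular parts of $w$ through the other poles, by means of
(\ref{w}) with constant $S$. The same computation should therefore be useful
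for the elliptic problem posed in \cite{Z19}. There the dependence of the
constant term of $w$ on the times requires a separate analysis, which we have
not carried out.

\begin{thebibliography}{99}

\bibitem{AMM77} H. Airault, H.P. McKean and J. Moser, {\it Rational and elliptic
solutions of the Korteweg-de Vries equation and a related many-body problem},
Commun. Pure Appl. Math. {\bf 30} (1977) 95--148.

\bibitem{Krichever78} I.M. Krichever, {\it Rational solutions of the
Kadomtsev-Petviashvili equation and integrable systems of $N$ particles on a
line}, Funct. Anal. Appl. {\bf 12} (1978) 59--61.

\bibitem{CC77} D.V. Chudnovsky and G.V. Chudnovsky, {\it Pole expansions of
nonlinear partial differential equations}, Nuovo Cimento {\bf 40B} (1977) 339.

\bibitem{Shiota94} T. Shiota, {\it Calogero-Moser hierarchy and KP hierarchy},
J. Math. Phys. {\bf 35} (1994) 5844--5849.

\bibitem{KBBT95} I. Krichever, O. Babelon, E. Billey and M. Talon, {\it Spin
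generalization of the Calogero-Moser system and the matrix KP equation},
Amer. Math. Soc. Transl. Ser. 2 {\bf 170} (1995) 83, arXiv:hep-th/9411160.

\bibitem{PZ18} V. Pashkov and A. Zabrodin, {\it Spin generalization of the
Calogero-Moser hierarchy and the matrix KP hierarchy}, arXiv:1712.06943.

\bibitem{GH84} J. Gibbons and T. Hermsen, {\it A generalisation of the
Calogero-Moser system}, Physica D {\bf 11} (1984) 337--348.

\bibitem{NP94} F.W. Nijhoff and G.-D. Pang, {\it A time-discretized version of
the Calogero-Moser model}, Phys. Lett. A {\bf 191} (1994) 101--107,
arXiv:hep-th/9403052.

\bibitem{Z19} A. Zabrodin, {\it Time discretization of the spin Calogero-Moser
model and the semi-discrete matrix KP hierarchy}, J. Math. Phys. {\bf 60}
(2019) 033502, arXiv:1806.10525.

\bibitem{B22} B.K. Berntson, {\it Consistency of the B\"acklund transformation
for the spin Calogero-Moser system}, arXiv:2207.05002.

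\bibitem{GHW83} J. Gibbons, T. Hermsen and S. Wojciechowski, {\it A B\"acklund
transformation for a generalised Calogero-Moser system}, Phys. Lett. A
{\bf 94} (1983) 251--253.

\bibitem{PZ20} V. Prokofev and A. Zabrodin, {\it Matrix Kadomtsev-Petviashvili
hierarchy and spin generalization of trigonometric Calogero-Moser hierarchy},
Proc. Steklov Inst. Math. {\bf 309} (2020) 225--239, arXiv:1910.00434.

\bibitem{DMH06} A. Dimakis and F. M\"uller-Hoissen, {\it Functional
representations of integrable hierarchies}, arXiv:nlin/0603018.

\bibitem{KWZ98} I. Krichever, P. Wiegmann and A. Zabrodin, {\it Elliptic
solutions to difference non-linear equations and related many-body problems},
Commun. Math. Phys. {\bf 193} (1998) 373--396, arXiv:hep-th/9704090.

\bibitem{Z19a} A. Zabrodin, {\it KP hierarchy and trigonometric Calogero-Moser
hierarchy}, arXiv:1906.09846.

\bibitem{W98} G. Wilson, {\it Collisions of Calogero-Moser particles and an
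adelic Grassmannian}, Invent. Math. {\bf 133} (1998) 1--41.

\bibitem{DJKM81} E. Date, M. Jimbo, M. Kashiwara and T. Miwa, {\it
Transformation groups for soliton equations III}, J. Phys. Soc. Japan {\bf 50}
(1981) 3806--3812.

\bibitem{Teo11} L.-P. Teo, {\it The multicomponent KP hierarchy: differential
Fay identities and Lax equations}, J. Phys. A {\bf 44} (2011) 225201.

\bibitem{DJM82} E. Date, M. Jimbo and T. Miwa, {\it Method for generating
discrete soliton equations I, II}, J. Phys. Soc. Japan {\bf 51} (1982)
4116--4131.

\end{thebibliography}

\end{document}
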